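\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\def\kbar{\overline{k}}
\def\Gm{{\mathbb G}_m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Good representations and determinants]
{Good representations and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of a theorem of Edidin
and Graham \cite{EGgood}, which detects the solvability of a connected
linear algebraic group from its actions on complements of linear
subspaces. Such actions first arose in their work on the equivariant
Riemann-Roch theorem \cite{ERRoch}, where they were constructed for
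groups of triangular matrices.

We recall the terminology. Let $G$ be a linear algebraic group over a
field $k$. Call a representation $V$ of $G$ {\it good} (resp.\ {\it
freely good}) when some non-empty invariant open set $U \subset V$ has
these two properties:

(i) The action of $G$ on $U$ is proper (resp.\ free).

(ii) Over the algebraic closure $\kbar$, the complement of $U$ is a
finite union $L_1 \cup \dots \cup L_r$ of invariant linear subspaces.

\noindent Here $V$ and $U$ are defined over $k$. One cannot also insist
that each $L_j$ be defined over $k$, because the theorem of
\cite{EGgood} would then fail for the circle group over ${\mathbb R}$
(Example \ref{e.circle}). Proposition \ref{p.field} says exactly over
which fields the $L_j$ can be defined.

We prove the following.

\begin{theorem} \label{main}
For a connected linear algebraic group $G$ over an arbitrary field $k$,
the following are equivalent.

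$(1)$ $G$ is solvable.

$(2)$ $G$ has a freely good representation.

$(3)$ $G$ has a good representation.
\end{theorem}

This contains \cite[Theorem 1.1]{EGgood} and removes both of its
hypotheses on the field: in that paper $(3) \Rightarrow (1)$ is proved
when the characteristic is not $2$, and $(1) \Rightarrow (2)$ when $k$
is perfect.

The only earlier proof we know is the original one. To construct good
representations it uses Galois descent and Zariski's main theorem, with
a separate argument for imperfect fields. For the converse it analyzes
the representations of the normalizer of a torus in $\SL_2$, maps this
normalizer to the reductive quotient of $G$ by means of a root, and
lifts the image to $G$.

None of these steps is needed below. If $G \subset \GL_n$ is solvable,
the linear span of $G$ is already freely good. Conversely, given a good
representation, the commutator subgroup of $G$ acts with determinant $1$
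on each $V/L_j$, whereas no copy of $\Gm$ with that property can act
properly on $U$ (Lemma \ref{l.det}). So the commutator subgroup contains
no nontrivial torus, and is therefore unipotent.

Both halves owe something to earlier work. The first generalizes the
action of the triangular group on triangular matrices
\cite[Theorem 2.2]{ERRoch}, \cite[Example 2.1]{EGgood}. In the second,
the idea of defeating properness by rescaling the weight components of
a vector comes from the proof of \cite[Theorem 4.1]{EGgood}, which in
turn draws on Mumford \cite[Example 0.4]{GIT}. The degeneration we use
is the familiar one from the study of torus quotients
(cf.\ \cite{BBS}). What we add is the use of the linear span and of the
determinants.

\section{Preliminaries}

{\bf Groups and representations.} As in \cite{EGgood}, groups are linear
algebraic and geometrically reduced. Representations are finite
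dimensional and defined over the ground field. Every group is isomorphic
over $k$ to a closed subgroup of some $\GL_n$ \cite[1.10]{Borel}. Every
representation of $\Gm$ is the direct sum of its weight spaces $V_i$,
where $t$ acts on $V_i$ by $t^i$.

The proof of Theorem \ref{main} uses three more textbook facts about a
connected group $H$ over an algebraically closed field.

(a) (Lie-Kolchin) If $H \subset \GL_n$ is solvable, then some conjugate
of $H$ consists of upper triangular matrices \cite[10.5]{Borel}.

(b) The commutator subgroup $(H,H)$ is closed and connected
\cite[2.2, 2.3]{Borel}.

(c) If no closed subgroup of $H$ is isomorphic to $\Gm$, then $H$ is
unipotent, and hence solvable \cite[11.5, 4.8]{Borel}.

\medskip

{\bf Free and proper actions.} An action of $G$ on $U$ is {\it proper}
(resp.\ {\it free}) when the morphism
$$
G \times U \to U \times U, \qquad (g,u) \mapsto (u,gu)
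$$
is proper (resp.\ a closed embedding). Thus free actions are proper.
Properness is preserved by extension of the ground field, and by
restriction along a finite homomorphism, such as the inclusion of a
closed subgroup.

\begin{example} \label{e.plane}
Let $\Gm$ act on ${\mathbb A}^2 \smallsetminus \{0\}$ by
$t \cdot (a,b) = (ta,t^{-1}b)$. Then $t \cdot (1,t) = (t,1)$, but at
$t = 0$ these two points specialize to $(1,0)$ and $(0,1)$, which lie in
different orbits. So the action is not proper.
\end{example}

\section{Existence of freely good representations}

This section proves the implication $(1) \Rightarrow (2)$. Let $M_n$ be
the space of $n \times n$ matrices. By the {\it span} of a closed
subgroup $G \subset \GL_n$ we mean the subspace $V \subset M_n$ cut out
by the kernel of the restriction map $M_n^* \to k[G]$. Kernels commute
with field extension and $G_{\kbar}$ is reduced, so $V_{\kbar}$ is the
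linear span of $G(\kbar)$. In particular, left multiplication makes $V$
a representation of $G$.

\begin{prop} \label{p.span}
If $G \subset \GL_n$ is connected and solvable, then its span $V$ is
freely good.
\end{prop}

\begin{proof}
Put $U = V \cap \GL_n$. This set is open and invariant, and it contains
the identity matrix. The map $(g,u) \mapsto (u,gu)$ is an isomorphism of
$G \times U$ onto the closed subscheme
$$
\{ (u,w) \in U \times U \mid wu^{-1} \in G \},
$$
with inverse $(u,w) \mapsto (wu^{-1},u)$. So the action is free.

By (a) there is a matrix $c \in \GL_n(\kbar)$ such that $cac^{-1}$ is
upper triangular for all $a \in G(\kbar)$, and hence for all
$a \in V_{\kbar}$. Let $\ell_j(a)$ be the $j$-th diagonal entry of
$cac^{-1}$. On $V_{\kbar}$ we have $\det = \ell_1 \cdots \ell_n$, so the
complement of $U_{\kbar}$ is the union of the hyperplanes
$L_j = \ker \ell_j$. These are invariant, since
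$\ell_j(ga) = \ell_j(g)\ell_j(a)$.
\end{proof}

\section{Solvability of groups with good representations}

The converse rests on the following lemma, for which Example
\ref{e.plane} is the model.

\begin{lemma} \label{l.det}
Let $k$ be algebraically closed, let $V$ be a representation of $\Gm$,
and let $L_1, \ldots, L_r \subsetneq V$ be invariant subspaces. If $\Gm$
acts with determinant $1$ on every $V/L_j$, then its action on
$U = V \smallsetminus \bigcup L_j$ is not proper.
\end{lemma}

\begin{proof}
Write $v = \sum v_i$ for the weight decomposition of a vector, and set
$$
p_+(v) = \sum_{i \geq 0} v_i, \qquad p_-(v) = \sum_{i \leq 0} v_i.
$$
The weights of the nonzero space $V/L_j$, counted with multiplicity, add
up to $0$. So at least one is $\geq 0$ and at least one is $\leq 0$;
that is, $L_j$ contains neither $p_+(V)$ nor $p_-(V)$. As $k$ is
infinite, we can choose $v$ outside the finitely many proper subspaces
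$p_{\pm}^{-1}(L_j)$. Then $p_+(v)$ and $p_-(v)$ both lie in $U$.

The polynomial curves
$$
x(t) = p_+(v) + \sum_{i<0} t^{-i} v_i, \qquad
y(t) = p_-(v) + \sum_{i>0} t^{i} v_i
$$
satisfy $t \cdot x(t) = y(t)$. Since $x(0)$ and $y(0)$ lie in the open
set $U$, the pair $(x,y)$ is a point of $U \times U$ with values in the
discrete valuation ring $R = k[t]_{(t)}$. Over the fraction field $k(t)$
it is the image of the point $(t,x)$ of $\Gm \times U$. If the action
were proper, the valuative criterion would extend $(t,x)$ to an
$R$-valued point of $\Gm \times U$. But $t$ is not a unit of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{p.span} gives $(1) \Rightarrow (2)$, and
$(2) \Rightarrow (3)$ is clear. For $(3) \Rightarrow (1)$ we may assume
$k = \kbar$. Let $V$ be good, with
$U = V \smallsetminus \bigcup L_j$; each $L_j \neq V$ because $U$ is
non-empty. Every closed subgroup of $(G,G)$ acts properly on $U$, and
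acts with determinant $1$ on each $V/L_j$. By Lemma \ref{l.det}, no such
subgroup is isomorphic to $\Gm$. By (b) and (c) the group $(G,G)$ is
solvable, and therefore so is $G$. \qed

\section{Examples and complements}

The proof of Theorem \ref{main} is complete, and does not depend on this
section. Here we apply Lemma \ref{l.det} to a disconnected group, and
then to the fields of definition of the subspaces $L_j$.

\begin{example}
Let $N$ be the normalizer of the diagonal torus $T \cong \Gm$ of
$\SL_2$. Over $\kbar$, if $h \in T$ and $w \in N \smallsetminus T$, then
$hwh^{-1}w^{-1} = h^2$, so every element of $T$ is a commutator in $N$.
By Lemma \ref{l.det}, no representation of $N$ is good. This recovers
\cite[Theorem 4.1]{EGgood}.
\end{example}

\begin{example} \label{e.circle}
Let $G = \SO_2$ over ${\mathbb R}$. Its span consists of the matrices
$\left[\begin{smallmatrix} a & -b \\ b & a \end{smallmatrix}\right]$,
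and the complement of $U$ is the pair of conjugate lines
$a = \pm b\sqrt{-1}$. No good representation of $G$ has all the $L_j$
defined over ${\mathbb R}$. Indeed, the determinant on each $V/L_j$
would be a character of $G$ defined over ${\mathbb R}$, hence trivial,
and Lemma \ref{l.det} would apply to $G_{\mathbb C} \cong \Gm$.

For this reason (ii) must be read over an extension of $k$. The
subspaces built in \cite[Section 3, Case I]{EGgood} are said there to be
defined over $k$, but for the descended $k$-structure the Galois group
in general only permutes them.
\end{example}

Our last result settles the question of rationality. The use of
Frobenius in its proof is taken from \cite[Section 3, Case II]{EGgood}.

\begin{prop} \label{p.field}
Let $G$ be a connected solvable group over $k$, and let $K$ be a field
with $k \subset K \subset \kbar$. Then $G$ has a good representation in
which every $L_j$ is defined over $K$ if and only if
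$\Gamma = \Aut(\kbar/K)$ fixes every character of $G_{\kbar}$. If this
holds and $K$ is perfect, the representation can be chosen freely good.
\end{prop}

Since the character group is finitely generated, the condition always
holds for some finite separable extension $K$ of $k$.

\begin{proof}
The group $G_{\kbar}$ is the semidirect product of a torus $T$ and a
normal unipotent subgroup \cite[10.6]{Borel}, so restriction identifies
its character group with the character lattice $X$ of $T$. Suppose that
$V$ is good and that the $L_j$ are defined over $K$. The determinant of
the action on $V_{\kbar}/L_j$ is a character $\delta_j$ fixed by
$\Gamma$. By Lemma \ref{l.det}, no one-dimensional subtorus of $T$ is
killed by all the $\delta_j$, so they generate a subgroup of finite
index in $X$. As $X$ is torsion free, $\Gamma$ fixes all of $X$.

Conversely, suppose that $\Gamma$ fixes every character. Embed $G$ in
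$\GL_n$, choose $c$ as in the proof of Proposition \ref{p.span}, and put
$\chi_j(g) = (cgc^{-1})_{jj}$. The fixed field of $\Gamma$ is purely
inseparable over $K$, so there is a power $q$ of the characteristic
exponent such that every $\chi_j^q$ lies in $K[G]$. If $K$ is perfect,
take $q = 1$. Raising matrix entries to the $q$-th power is a finite
$k$-homomorphism $F \colon \GL_n \to \GL_n$. Let $V$ be the span of
$F(G)$. By Proposition \ref{p.span} it is freely good for $F(G)$. Hence
it is good for $G$, and freely good if $q = 1$.

The matrix $F(c)$ triangularizes $F(G)$, so $L_j$ is the kernel of the
form $\ell_j(a) = (F(c)\,a\,F(c)^{-1})_{jj}$. The $k$-linear map
$V^* \to k[G]$, $\ell \mapsto \ell \circ F$, is injective because
$F(G)$ spans $V$. After extension of scalars it sends $\ell_j$ to
$\chi_j^q \in K[G]$. Applying a $k$-linear left inverse, we find that
$\ell_j \in V^* \otimes_k K$, so $L_j$ is defined over $K$.
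\end{proof}

\end{document}
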